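\documentclass[onecolumn]{IEEEtran}
\usepackage{cite}
\usepackage{amsfonts,amsmath,amssymb,amsthm,mathtools}
\allowdisplaybreaks

\newtheorem{thrm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{defn}{Definition}
\newtheorem{remark}{Remark}

\newcommand{\cS}{\mathcal{S}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\MM}{\mathbb{M}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title{Detecting an Odd Markov Arm\\ on a General State Space}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
One of $K\geq 3$ rested Markov arms has a transition kernel that differs from the kernel shared by the others. Both kernels are unknown, and the odd arm must be found with error probability at most $\epsilon$. Karthik and Sundaresan showed that on a finite state space the optimal expected number of selections is asymptotic to $\log(1/\epsilon)/D^*$, for an explicit constant $D^*$. We determine the constant for every pair of positive Harris recurrent kernels on every standard Borel space, and attain it with one policy that has no tuning parameter. For irreducible chains on a countable space, the finite-state formula remains valid. In general it is false. The correct constant is built from Jensen--Shannon divergences between the laws of the excursions that the two chains make from the common atoms of their stationary distributions, and it vanishes when there is no such atom. The classical max-min formula is restored if the kernels are known to lie in a compact convex class. Our lower bound is a strong converse, and no mixing rate is assumed. The statement about expectations requires finite mean hitting times from the initial distribution. Examples show that this requirement cannot be dropped and that the remainder $o(\log(1/\epsilon))$ cannot be improved.
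\end{abstract}

\section{Introduction}\label{sec:intro}
Consider $K\geq 3$ independent Markov chains, called arms, on a common state space. One arm, the odd arm, has transition kernel $P_1$. All the others have a kernel $P_2\neq P_1$. At each time a learner selects an arm and sees its next state, and the remaining arms stay where they are; that is, the arms are \emph{rested}. The learner is told neither kernel. The task is to name the odd arm after few selections, with probability of error at most $\epsilon$.

Karthik and Sundaresan \cite{KS20} solved this problem to first order for irreducible and aperiodic chains on a finite set. Their main theorem says that the smallest expected number of selections, divided by $\log(1/\epsilon)$, tends to $1/D^*$ as $\epsilon\downarrow0$, where
\begin{equation}
D^*=\max_{0\leq\lambda\leq1}\ \inf_{Q}\left\{\lambda\, D(P_1\|Q|\mu_1)+(1-\lambda)\frac{K-2}{K-1}\,D(P_2\|Q|\mu_2)\right\}.\label{eq:KS}
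\end{equation}
Here $\mu_i$ is the stationary distribution of $P_i$, $D(\cdot\|\cdot|\mu)$ is conditional relative entropy, and $Q$ ranges over all kernels. Their policy has an exploration parameter $\delta$, and approaches the bound in a second limit $\delta\downarrow0$. In this paper we remove the assumption that the state space is finite, and we find what takes the place of \eqref{eq:KS}.

\subsection{Prior Works on Odd Arm Identification and on Markov Arms}
Max-min constants such as \eqref{eq:KS} go back to Chernoff \cite{Chernoff}. For independent and identically distributed (iid) arms, the odd arm problem was solved for Poisson observations by Vaidhiyan and Sundaresan \cite{VS18}, and it is covered for exponential families by \cite{Prabhu,Deshmukh}. Karthik and Sundaresan later studied restless arms \cite{KS21a,KS21b}. Moulos \cite{Moulos} studied best arm identification with rested Markov arms. Sethi et al.\ \cite{Sethi} obtained a non-asymptotic lower bound and a first-order optimal sequential test for a single chain and a composite null. All these works on Markov observations assume a finite state space.

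\subsection{Prior Works on General Observation Spaces}
For iid data, Ram and Ramdas \cite{RRa} showed that the best growth rate of evidence against a composite null can be smaller than the least relative entropy to the null. They also constructed tests of power one for weakly compact nulls \cite{RRb}. Degenne and Serr\'e \cite{DS} identified the optimal constant of bandit identification in dominated iid models. They showed that it is the best rate of a fixed block design, and that it can differ from Chernoff's constant. Ramdas \cite{Ramdas} constructed a growth-optimal two-sample test for iid data on any standard Borel space. These results do not cover Markov observations.

A separate line of work shows that conditional independence, and equality of conditional distributions, cannot be tested from iid data when the conditioning variable is continuous \cite{SP,LCK}, \cite[Sec.~13.3]{ABB}. Our lower bound borrows the resampling device used in \cite{ABB}: a few draws from a very large sample of a distribution look like draws from the distribution itself. We apply it to whole trajectories, and use it to compute an exact positive rate. We know of no earlier determination of the optimal constant for odd Markov arms on an infinite state space.

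\subsection{Motivation}
Queue lengths, waiting times and autoregressions all have infinite state spaces, as do the positions of the moving dots in the visual search experiments that motivated \cite{KS20}. Formula \eqref{eq:KS} makes sense for any two chains with stationary distributions, so it is natural to ask whether it always gives the answer. The policy of \cite{KS20} does not settle this, because its statistic pays a price for every entry of the transition matrix. There is also a real obstruction. A continuous state can carry information about the past in its distant digits, and so a single kernel can imitate two different ones.

\subsection{Contributions}
\begin{enumerate}
\item For a learner with no knowledge of the kernels, we find the optimal constant for all positive Harris recurrent $P_1,P_2$ on any standard Borel space; see \eqref{eq:Jfull} and \eqref{eq:Dstar}. It equals \eqref{eq:KS} for irreducible positive recurrent chains on a countable set. In general its ratio to \eqref{eq:KS} can be any number in $[0,1]$.
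\item If the kernels are known to lie in a compact convex class, we show that \eqref{eq:KS} is correct with $Q$ restricted to that class.
\item The lower bound is a strong converse: the probability of stopping before a fixed fraction of the optimal time tends to zero. The upper bound is attained by one policy, with no second limit. We assume neither aperiodicity, nor a mixing rate, nor a dominating measure.
\item We show that the theorem is sharp in three respects. Smoothness of the kernels is no substitute for compactness. On a countable space the remainder can exceed any prescribed function that is $o(\log(1/\epsilon))$. The condition on the initial distribution, which is used only for expectations, cannot be dropped.
\end{enumerate}

\subsection{Organisation}
Section \ref{sec:notations} describes the model. Section \ref{sec:lower} defines the constant and states the lower bound, and Section \ref{sec:ach} describes the policy and its performance. The two are combined in Section \ref{sec:main}. Section \ref{sec:examples} contains the examples, Section \ref{sec:proofs} the proofs, and Section \ref{sec:summary} a summary.

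\section{Notations and Preliminaries}\label{sec:notations}
Let $\cS$ be a standard Borel space with at least two points, and let $\nu$ be a probability measure on $\cS$. Put $\cA=\{1,\ldots,K\}$, $\kappa=(K-2)/(K-1)$ and $L=\log(1/\epsilon)$. For $w\in[0,\infty)^K$, we write $|w|=\sum_a w_a$, and $\lfloor w\rfloor$ is taken coordinatewise. The all-ones vector is $\one$. We use the conventions $0\cdot\infty=0$ and $1/0=\infty$. Relative entropy is denoted by $D(\cdot\|\cdot)$, and
\[
D(P\|Q|\mu)=\int D\big(P(x,\cdot)\|Q(x,\cdot)\big)\,\mu(dx).
\]

The learner knows a class $\cM$ of kernels on $\cS$. A \emph{configuration} is a triplet $C=(h,P_1,P_2)$ with $h\in\cA$ and distinct $P_1,P_2\in\cM$. Put $i(h)=1$, and $i(a)=2$ for $a\neq h$. Under $\PP_C$ the arms are independent, and arm $a$ is a Markov chain $(X^a_u)_{u\geq0}$ with initial distribution $\nu$ and kernel $P_{i(a)}$. The $j$th selection of arm $a$ reveals $X^a_{j-1}$.

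A policy $\pi$ selects arms on the basis of past observations and an independent random seed. It stops after $\tau=\tau(\pi)$ selections and declares an arm $I$. Let
\[
\Pi(\epsilon)=\{\pi:\ \PP_C(\tau<\infty,\ I\neq h)\leq\epsilon\ \text{ for every configuration } C=(h,P_1,P_2)\}.
\]
Policies may depend on $\nu$, although ours does not. For $n\in\mathbb{Z}_+^K$, let $\cF_n$ be generated by the seed and the states $X^a_u$ with $u<n_a$. The event that a policy stops and declares $h$, having selected each arm $a$ at most $n_a$ times, belongs to $\cF_n$.

We treat two kinds of classes.
\begin{defn}
The class $\cM$ is \emph{full} if there is a probability measure $\psi$ such that $\cM$ contains every kernel $P$ that satisfies $P(x,\cdot)\geq c\psi$ for some $c>0$ and all $x$. The class $\cM$ is \emph{compact} if $\cS$ is Polish, $\cM$ is convex, and $\cM$ is a compact metric space on which $Q\mapsto Q(x,\cdot)$ is weakly continuous for each $x$.
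\end{defn}
Full classes describe a learner who knows nothing about the kernels. Examples are all kernels, all uniformly ergodic kernels, and all irreducible, aperiodic, positive recurrent kernels on a countable set. In particular, the class in \cite{KS20} is full. Compact classes describe quantitative prior knowledge. For example, fix $c<\infty$ and take the kernels on $\mathbb{R}^d$ for which $x\mapsto P(x,\cdot)$ is $c$-Lipschitz in the Wasserstein-1 distance and $\int|y|P(0,dy)\leq c$. This class is compact by the Arzel\`a--Ascoli theorem.

From now on, $\cM$ is full or compact unless stated otherwise, and $C=(h,P_1,P_2)$ is a configuration in which $P_1$ and $P_2$ are \emph{positive Harris recurrent}. This means that $P_i$ has a stationary distribution $\mu_i$ and that, from every starting point, the chain almost surely (a.s.) visits each set of positive $\mu_i$-measure infinitely often. We write $\mu_i(x)$ for $\mu_i(\{x\})$.

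We call $\nu$ \emph{regular} if, for $i=1,2$, the $P_i$-chain started from $\nu$ reaches every set of positive $\mu_i$-measure in finite mean time. Every $\nu$ is regular if $\cS$ is finite or the kernels are uniformly ergodic. For irreducible chains on a countable set, every finitely supported $\nu$ is regular.

We use three standard facts about a positive Harris recurrent kernel $P$ with stationary distribution $\mu$.
\begin{enumerate}
\item[(F1)] For every $x$, $n^{-1}\sum_{u=1}^nP^u(x,\cdot)\to\mu$ in total variation \cite[Th.~13.3.4]{MT}.
\item[(F2)] If a real function $\xi$ of the path is integrable under the stationary law, then $n^{-1}\sum_{u<n}\xi(X_u,X_{u+1},\ldots)$ converges a.s.\ to its stationary mean, for every initial distribution. This is Birkhoff's theorem, combined with the constancy of bounded harmonic functions \cite[Sec.~17.1]{MT}.
\item[(F3)] If the initial distribution is regular, then on an enlarged probability space the path can be cut into an initial segment and a stationary sequence of cycles. All these pieces have finite mean length, and together they form a $1$-dependent sequence. This is the splitting construction \cite[Sec.~VII.3]{Asmussen}, applied to a small set with bounded mean return times \cite[Ths.~5.2.2 and 11.1.4]{MT}.
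\end{enumerate}
Fact (F3) is needed only for compact classes.

\section{The Lower Bound}\label{sec:lower}
For a set $F$ and a path with $X_0\in F$, the \emph{$F$-excursion} is the sequence $(X_1,\ldots,X_T)$, where $T=\min\{u\geq1:X_u\in F\}$. Let
\[
\cO=\{x\in\cS:\ \mu_1(x)>0\text{ and }\mu_2(x)>0\}
\]
be the countable set of common atoms. For $x\in\cO$, let $Q_i^x$ be the law of the $\cO$-excursion of the $P_i$-chain started at $x$. If $\cM$ is full, define for $s,t\geq0$
\begin{equation}
J(s,t)=\sum_{x\in\cO}\ \min_{Q}\Big\{s\,\mu_1(x)\,D(Q_1^x\|Q)+t\,\mu_2(x)\,D(Q_2^x\|Q)\Big\},\label{eq:Jfull}
\end{equation}
where $Q$ ranges over all laws on finite sequences of states. For $s,t>0$, the minimum is attained at the mixture
\begin{equation}
\bar Q^x=p(x)Q_1^x+(1-p(x))Q_2^x,\qquad p(x)=\frac{s\mu_1(x)}{s\mu_1(x)+t\mu_2(x)},\label{eq:mix}
\end{equation}
because any other $Q$ adds $(s\mu_1(x)+t\mu_2(x))D(\bar Q^x\|Q)$. Each term is thus a weighted Jensen--Shannon divergence. If $\cM$ is compact, define instead
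\begin{equation}
J(s,t)=\inf_{Q\in\cM}\Big\{s\,D(P_1\|Q|\mu_1)+t\,D(P_2\|Q|\mu_2)\Big\}.\label{eq:Jcompact}
\end{equation}
A class of both kinds may be treated in either way. In both cases put
\begin{equation}
D^*=D^*(P_1,P_2)=\max_{0\leq\lambda\leq1}J\big(\lambda,\kappa(1-\lambda)\big).\label{eq:Dstar}
\end{equation}

The function $J$ is nondecreasing, concave and positively homogeneous. Taking for $Q$ the mixture with weights proportional to $s$ and $t$ gives
\[
0\leq J(s,t)\leq H(s,t)\coloneqq s\log\frac{s+t}{s}+t\log\frac{s+t}{t}.
\]
Since $H$ tends to zero at the two axes, $J$ is continuous on $[0,\infty)^2$. For $w\in[0,\infty)^K$ and $b\neq h$, put
\[
w_{-b}=\sum_{a\neq h,b}w_a,\qquad G(w)=\min_{b\neq h}J(w_h,w_{-b}).
\]
We have $\min_{b\neq h}w_{-b}\leq\kappa(|w|-w_h)$, with equality when the non-odd arms have equal weights. Therefore
\begin{equation}
\max_{|w|=1}G(w)=D^*,\qquad G(\one)/K\leq D^*\leq G(\one).\label{eq:G}
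\end{equation}

\begin{prop}\label{prop:lower}
For every $\nu$ and every $0<T<1/D^*$,
\[
\lim_{\epsilon\downarrow0}\ \sup_{\pi\in\Pi(\epsilon)}\PP_C\big(\tau(\pi)\leq TL\big)=0.
\]
Consequently, $\liminf_{\epsilon\downarrow0}\inf_{\pi\in\Pi(\epsilon)}\EE_C[\tau(\pi)]/L\geq1/D^*$.
\end{prop}

The idea for full classes is as follows. To rule out arm $b$, the learner must reject the possibility that all the other arms share a kernel. Consider a process that draws a hidden colour $i\in\{1,2\}$ at each visit to $\cO$, and follows $P_i$ until its next visit. Its excursions have the laws \eqref{eq:mix}, so evidence against it grows at rate $J$. This process is usually not Markov. However, we can confine its excursions of colour $1$ to a random countable set that the $P_2$-chain never meets. The state then determines the colour, and the process becomes Markov. A learner who does not know the random set cannot notice the change. Some further work is needed to steer the chain into this set from the prescribed initial distribution. The proof is in Section \ref{sec:proof_lower}.

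\begin{remark}
For a full class, $D^*>0$ if and only if $Q_1^x\neq Q_2^x$ for some $x\in\cO$. Equivalently, there is a common atom and the two stationary processes have different laws. If there is only one common atom, as for the waiting times of two stable queues with continuous increments, then \eqref{eq:Jfull} compares the two laws of a regeneration cycle.
\end{remark}

\section{Achievability}\label{sec:ach}
For each arm $b$ and each $n\in\mathbb{Z}_+^K$, we define an $\cF_n$-measurable statistic $Z_b(n)\geq0$ that is nondecreasing in $n$. It measures the evidence \emph{against} $b$ being the odd arm. The policy uses the data only through these statistics.

\subsection{The Test Statistics}
\subsubsection{Full Classes}
We use a penalised generalised likelihood ratio (GLR) for quantised excursions. Fix a refining sequence of finite partitions of $\cS$ that generates its $\sigma$-algebra. The \emph{$k$-mark} of an excursion of length at most $k$ is the sequence of cells of the $k$th partition that it passes through. All longer excursions have the $k$-mark $*$. Let $d_k$ be the number of possible $k$-marks.

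The atoms are unknown, so we name states by the times at which they were seen. A \emph{template} is a triplet $\theta=(a_0,\cT,k)$, with $a_0\in\cA$, a finite nonempty set $\cT\subset\mathbb{Z}_+$, and $k\geq1$. It determines the finite set $F=\{X^{a_0}_u:u\in\cT\}$. We list the successive $F$-excursions of each arm, omitting on arm $a_0$ those that start before time $\max\cT$.

Given nonnegative integers $m=(m_a)_{a\neq b}$, let $N_a(x,y)$ count the excursions that start at $x$ and have $k$-mark $y$, among the first $m_a$ listed for arm $a$. Put $N_a(x)=\sum_yN_a(x,y)$, and let $N(x,y)$ and $N(x)$ be the sums of these counts over $a\neq b$. Define
\begin{align*}
S_b(\theta,m)&=\sum_{a\neq b}\sum_{x\in F}\sum_yN_a(x,y)\log\frac{N_a(x,y)/N_a(x)}{N(x,y)/N(x)},\\
\mathrm{pen}(\theta,m)&=(|\cT|d_k+2)\sum_{a\neq b}\log(m_a+2)+\log\big(K\,2^k\,4^{1+\max\cT}\big).
\end{align*}
Call $(\theta,m)$ \emph{available at $n$} if $\max\cT<n_{a_0}$ and each arm $a\neq b$ completes at least $m_a$ listed excursions within its first $n_a$ states. Set
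\begin{equation}
Z_b(n)=\sup_{(\theta,m)\text{ available at }n}\big[S_b(\theta,m)-\mathrm{pen}(\theta,m)\big]^+,\label{eq:Zfull}
\end{equation}
where an empty supremum is zero. This statistic is the same for all full classes.

\subsubsection{Compact Classes}
Embed $\cS$ homeomorphically in a compact metric space $\bar\cS$, and let $f_1,f_2,\ldots$ be a dense sequence of continuous functions on $\bar\cS^2$. For $Q\in\cM$ and $r\in\mathbb{Z}_+$, put
\begin{align*}
\phi_{j,Q}(x,y)&=f_j(x,y)-\log\int e^{f_j(x,z)}Q(x,dz),\\
R_a(r;Q)&=\max_{1\leq j\leq r,\ 0\leq m<r}\Big[\sum_{u<m}\phi_{j,Q}(X^a_u,X^a_{u+1})-j\log2\Big]^+,
\end{align*}
with $R_a(0;Q)=0$. This is continuous in $Q$. Let $e^{-\Psi(z)}$ be the probability that a sum of $K-1$ independent unit exponentials exceeds $z$. Then $\Psi$ is increasing, $\Psi(0)=0$, and $\Psi(z)/z\to1$ as $z\to\infty$. Set
\begin{equation}
Z_b(n)=\Psi\Big(\min_{Q\in\cM}\sum_{a\neq b}R_a(n_a;Q)\Big).\label{eq:Zcompact}
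\end{equation}

\subsection{The Policy $\pi^\star(\epsilon)$}
Let $W(n)$ be the second smallest of $Z_1(n),\ldots,Z_K(n)$, and put
\[
U(\ell)=\min\{r\geq1:\ W(r\one)\geq\ell\}.
\]
\emph{Policy $\pi^\star(\epsilon)$:} Stop as soon as the vector $n$ of selection counts satisfies $W(n)\geq L$, and declare an arm $b$ that minimises $Z_b(n)$. Until then, select arms as follows.
\begin{enumerate}
\item Select the arms in rotation for $\sigma=U(\sqrt L)$ rounds.
\item Let $\hat n$ maximise $W(n)$ over $n\in\mathbb{Z}_+^K$ with $|n|=\sigma$, and put $\hat w=\hat n/\sigma$. For $j=1,\ldots,\lceil2K\sigma\sqrt L\rceil$ in turn, make the selections needed to bring the count of each arm $a$ to at least $\lfloor j\hat w_a\rfloor$.
\item From then on, always select an arm with the smallest count.
\end{enumerate}

The maximisation in stage 2 uses only data from stage 1. It asks which allocation would have produced the most evidence, so no kernel has to be estimated. Choosing a design from a short pilot is an idea of Kiefer and Sacks \cite{KieferSacks}. Here the length of the pilot also sets a deadline for stage 2. This is what controls the expected stopping time when the ergodic theorem comes with no rate.

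\subsection{Performance of $\pi^\star(\epsilon)$}
\subsubsection{Probability of Error}
The first result requires no recurrence assumption.
\begin{prop}\label{prop:error}
Let $C'$ be any configuration with odd arm $b$. Then $\PP_{C'}(\sup_nZ_b(n)\geq\ell)\leq e^{-\ell}$ for all $\ell>0$. Hence $\pi^\star(\epsilon)\in\Pi(\epsilon)$ for all $\epsilon\in(0,1)$.
\end{prop}
For full classes, the proof compares a Dirichlet average of likelihoods with a maximum likelihood, as in \cite{KS20}. See Section \ref{sec:proof_error}.

\subsubsection{Drift of the Statistics}
\begin{prop}\label{prop:drift}
For each $w\in[0,\infty)^K$, we have $\liminf_{r\to\infty}W(\lfloor rw\rfloor)/r\geq G(w)$ a.s.\ under $\PP_C$. Moreover, for each $c<\infty$,
\[
\sup_{|w|\leq c}\left|\frac{W(\lfloor rw\rfloor)}{r}-G(w)\right|\longrightarrow0\quad\text{in probability as }r\to\infty.
\]
\end{prop}
The lower estimate comes from the ergodic theorem. The upper estimate says that the search over templates does not overfit, and it follows from the change of measure used for the lower bound. See Section \ref{sec:proof_drift}.

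\subsubsection{Upper Bound on the Stopping Time}
\begin{prop}\label{prop:upper}
Suppose that $D^*>0$. Under $\PP_C$, the policy $\pi^\star(\epsilon)$ stops a.s., and $\tau(\pi^\star(\epsilon))/L\to1/D^*$ in probability as $\epsilon\downarrow0$. If $\nu$ is regular, the convergence also holds in mean.
\end{prop}
The proof is in Section \ref{sec:proof_upper}.

\section{The Main Result}\label{sec:main}
\begin{thrm}\label{thm:main}
Consider $K\geq3$ rested Markov arms on a standard Borel space, with common initial distribution $\nu$. Let $\cM$ be a full or a compact class. Then $\pi^\star(\epsilon)\in\Pi(\epsilon)$ for every $\epsilon\in(0,1)$. Let $C=(h,P_1,P_2)$ be any configuration with positive Harris recurrent kernels, and let $D^*$ be given by \eqref{eq:Dstar}.
\begin{enumerate}
\item As $\epsilon\downarrow0$, $\tau(\pi^\star(\epsilon))/\log(1/\epsilon)\to1/D^*$ in probability. For each $T<1/D^*$, the probability of stopping within $T\log(1/\epsilon)$ selections tends to zero uniformly over $\Pi(\epsilon)$.
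\item If $\nu$ is regular, or if $D^*=0$, then
\begin{equation}
\lim_{\epsilon\downarrow0}\ \inf_{\pi\in\Pi(\epsilon)}\frac{\EE_C[\tau(\pi)]}{\log(1/\epsilon)}
=\lim_{\epsilon\downarrow0}\frac{\EE_C[\tau(\pi^\star(\epsilon))]}{\log(1/\epsilon)}=\frac1{D^*}.\label{eq:main}
\end{equation}
\end{enumerate}
\end{thrm}
\begin{IEEEproof}
Proposition \ref{prop:error} gives $\pi^\star(\epsilon)\in\Pi(\epsilon)$. If $D^*=0$, all the other claims follow from Proposition \ref{prop:lower}. If $D^*>0$, they follow from Propositions \ref{prop:lower} and \ref{prop:upper}.
\end{IEEEproof}

\begin{cor}\label{cor:countable}
Let $\cS$ be countable, and let $\cM$ consist of all irreducible positive recurrent kernels, or of all those that are also aperiodic. Then $\pi^\star(\epsilon)$ stops a.s.\ under every configuration, and Theorem \ref{thm:main} holds with $D^*$ given by \eqref{eq:KS}.
\end{cor}
\begin{IEEEproof}
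The class is full, with any $\psi$ of full support. Since $\cO=\cS$, every excursion is a single step and $Q_i^x=P_i(x,\cdot)$. Hence \eqref{eq:Dstar} is \eqref{eq:KS}, and it is positive because $P_1\neq P_2$.
\end{IEEEproof}

For finite $\cS$ every $\nu$ is regular. We thus recover the optimal constant in \cite[Th.~1]{KS20}, now with a strong converse and without the limit in $\delta$. In the setting of Corollary \ref{cor:countable} it makes no difference whether failure to stop is counted as an error.

\section{Examples}\label{sec:examples}
\subsection{Failure of the Finite-State Formula}\label{sec:alternating}
Let $\cS$ be the disjoint union of $\{1,2\}$ and a standard Borel space $\cG$. Let $\zeta$ be a distribution on $\cG$ whose atoms have total mass $\alpha$. Let $\cM$ be the class of all kernels, let $\nu=\zeta$, and put
\begin{equation}
P_i(g,\cdot)=\delta_i\quad(g\in\cG),\qquad P_i(1,\cdot)=P_i(2,\cdot)=\zeta.\label{eq:example}
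\end{equation}
Then $\mu_i=(\delta_i+\zeta)/2$, $\nu$ is regular, and $\cO$ is the set of atoms of $\zeta$. The laws $Q_1^x$ and $Q_2^x$ are mutually singular, so $J=\alpha H/2$ and
\[
D^*=\frac\alpha2\max_{0\leq\lambda\leq1}H\big(\lambda,\kappa(1-\lambda)\big).
\]
Formula \eqref{eq:KS} gives this value with $\alpha$ replaced by $1$, whatever $\zeta$ may be. It therefore underestimates the optimal time by the factor $\alpha$, which can be any number in $[0,1]$.

\subsection{Sharpness of the Main Result}
The next three statements are proved in Section \ref{sec:proof_examples}. The first shows that the obstruction on continuous spaces is not caused by irregular kernels.
\begin{prop}\label{prop:smooth}
Let $\cS$ be the circle, let $\nu$ be uniform, and let $\cM$ consist of the kernels with a strictly positive, infinitely differentiable density. Then $\PP_C(\tau(\pi)<\infty)\leq(1+e(K-1))\epsilon$ for every $\pi\in\Pi(\epsilon)$ and every configuration $C$.
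\end{prop}
The second shows that no rate of convergence can be added to \eqref{eq:main}.
\begin{prop}\label{prop:norate}
Let $\rho\geq0$ be any function with $\rho(L)=o(L)$. In \eqref{eq:example}, one can choose a countable $\cG$ and a distribution $\zeta$ such that $\inf_{\pi\in\Pi(\epsilon)}\EE_C[\tau(\pi)]\geq L/D^*+\rho(L)$ for all small $\epsilon$.
\end{prop}
The third shows that \eqref{eq:main} needs a condition on $\nu$.
\begin{prop}\label{prop:nu}
In the setting of Corollary \ref{cor:countable} with $\cS=\mathbb{Z}_+$, there are $\nu$ and $C$ such that $\inf_{\pi\in\Pi(\epsilon)}\EE_C[\tau(\pi)]\geq1/(9\epsilon)$ for all small $\epsilon$.
\end{prop}

\section{Proofs of the Main Results}\label{sec:proofs}
\subsection{Proof of Proposition \ref{prop:lower}}\label{sec:proof_lower}
The main step is a converse for a fixed allocation.
\begin{lemma}\label{lem:stein}
Fix $b\neq h$, $w\in(0,\infty)^K$ and $\eta>0$, and put $s=w_h$ and $t=w_{-b}$. Suppose that events $E_r\in\cF_{\lfloor rw\rfloor}$ satisfy
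\begin{equation}
\PP_{C'}(E_r)\leq e^{-r(J(s,t)+\eta)}\label{eq:hyp}
\end{equation}
for every configuration $C'$ with odd arm $b$. Then $\PP_C(E_r)\to0$ as $r\to\infty$.
\end{lemma}
\begin{IEEEproof}
Write $n=\lfloor rw\rfloor$, $E=E_r$ and $J=J(s,t)$. If $\Lambda$ is the log-likelihood ratio of $\PP_C$ to a law $\PP'$ on a $\sigma$-algebra that contains an event $B$, then
\begin{equation}
\PP_C(B)\leq e^{r(J+\eta/2)}\,\PP'(B)+\PP_C\big(\Lambda>r(J+\eta/2)\big).\label{eq:com}
\end{equation}

Suppose first that $\cM$ is compact. Choose $Q\in\cM$ within $\eta/4$ of the infimum in \eqref{eq:Jcompact}, and put $P'=(1-2\gamma)Q+\gamma P_1+\gamma P_2\in\cM$. This is affine in $\gamma$ and differs from $P_2$ at $\gamma=1/2$, so it equals $P_2$ for at most one $\gamma$. Also $D(P_i\|P'|\mu_i)\leq D(P_i\|Q|\mu_i)-\log(1-2\gamma)$. Hence, for a suitable small $\gamma>0$, $C'=(b,P_2,P')$ is a configuration and
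\[
sD(P_1\|P'|\mu_1)+tD(P_2\|P'|\mu_2)<J+\eta/2.
\]
Since $P_i(x,\cdot)\leq P'(x,\cdot)/\gamma$ for all $x$, the log-likelihood ratio $\Lambda$ of $\PP_C$ to $\PP_{C'}$ on $\cF_n$ exists. By (F2), $\Lambda/r$ converges a.s.\ to the left side of the last display. Now \eqref{eq:hyp} and \eqref{eq:com} give the claim.

For the rest of the proof, $\cM$ is full.

\emph{Step 1: a burn-in time.} For the $P_i$-chain started from $\nu$, consider the mass of the part of the law of $(X_0,X_u)$ that is singular to $\nu\otimes\mu_i$. This mass is nonincreasing in $u$, because moving the second coordinate by $P_i$ preserves $\nu\otimes\mu_i$. By (F1), its Ces\`aro averages tend to zero. Hence it tends to zero.

Fix $\delta>0$. We can therefore choose $m\geq1$ and events $\Gamma_1,\Gamma_2$, determined by $(X_0,X_m)$, with the following properties under the $P_i$-chain. The event $\Gamma_i$ has probability at least $1-\delta$, and the law of $(X_0,X_m)$ restricted to $\Gamma_i$ is absolutely continuous with respect to $\nu\otimes\mu_i$. Let $\Gamma$ be the event that $\Gamma_{i(a)}$ occurs on every arm $a\neq b$. Take $r$ so large that all $n_a>m$.

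\emph{Step 2: a law with hidden colours.} Define a law $\MM$ as follows. The seed and the arms are independent. The seed, arm $b$, and the states $X_0^a,\ldots,X_m^a$ of the other arms have the same laws as under $\PP_C$. For $a\neq b$ and $u\geq m$, the step from $X_u^a$ has a colour $i\in\{1,2\}$ and uses the kernel $P_i$. If $X^a_u=x\in\cO$, the colour is drawn afresh, and is $1$ with the probability $p(x)$ of \eqref{eq:mix}. Otherwise it is the colour of the preceding step, or $i(a)$ if $u=m$.

Suppose that $\cO\neq\emptyset$. Each arm $a\neq b$ has the same law under $\PP_C$ and $\MM$ up to its first visit to $\cO$ at a time $u\geq m$. Thereafter its excursions from $x$ have the law $Q^x_{i(a)}$ under $\PP_C$ and $\bar Q^x$ under $\MM$. Enlarge $\cF_n$ by revealing each such arm up to its first visit to $\cO$ at a time $u\geq n_a$. The log-likelihood ratio is then
\[
\Lambda=\sum_{a\neq b}\ \sum_{m\leq u<n_a}\xi_{i(a)}(X_u^a,X_{u+1}^a,\ldots).
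\]
Here $\xi_i$ is zero for a path that starts outside $\cO$. For a path that starts at $x\in\cO$, it is $\log(dQ_i^x/d\bar Q^x)$ evaluated at the first excursion. Under the stationary $P_i$-chain, $\xi_i$ has the finite mean $\sum_{x\in\cO}\mu_i(x)D(Q_i^x\|\bar Q^x)$, and its negative part has mean at most $1$. So (F2) gives $\Lambda/r\to J$ a.s. If $\cO=\emptyset$, then $\Lambda=0=J$. In either case \eqref{eq:com} yields
\begin{equation}
\PP_C(E)\leq K\delta+e^{r(J+\eta/2)}\,\MM(E\cap\Gamma)+o(1).\label{eq:step2}
\end{equation}

We record an observation for later use. Every run of colour $i$ starts either at a point of $\cO$, or at time $m$ on an arm with $i(a)=i$. On $\Gamma$, its starting distribution is absolutely continuous with respect to $\mu_i$, and $P_i$ preserves this property. Thus
\begin{equation}
\text{on $\Gamma$, a.s.\ no step of colour $i$ starts in a given $\mu_i$-null set.}\label{eq:null}
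\end{equation}
Let $\Delta$ be the event that, on some arm $a\neq b$ and at some time $m\leq u<n_a$, a step of colour $1$ starts at an atom of $\mu_2$ outside $\cO$. These atoms form a countable $\mu_1$-null set, so $\MM(\Gamma\cap\Delta)=0$.

\emph{Step 3: resampling colour 1.} Keep $r$ fixed, and put $\nu_m=\nu P_1^m$. Read backwards, the segment $(X_0,\ldots,X_m)$ of the $P_1$-chain is a time-inhomogeneous Markov chain that starts from $X_m\sim\nu_m$. Let $B_y$ be the law of this backward chain started from $X_m=y$. Choose also a measurable map $\Phi:\cS\times[0,1]\to\cS$ such that $\Phi(x,v)\sim P_1(x,\cdot)$ when $v$ is uniform. These objects exist because $\cS$ is standard Borel.

For a large integer $d$, let $\omega=(y_1,\ldots,y_d,v_1,\ldots,v_d)$ have independent coordinates, with $y_j\sim\nu_m$ and $v_j$ uniform. Put
\[
\hat B=\frac1d\sum_{j=1}^dB_{y_j},\qquad \hat P(x,\cdot)=\frac1d\sum_{j=1}^d\delta_{\Phi(x,v_j)}.
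\]
Obtain $\MM_\omega$ from $\MM$ by two changes: $(X_0^h,\ldots,X_m^h)$ has the law $\hat B$, and steps of colour $1$ use $\hat P$.

To realise $\hat P$, attach an independent uniform index in $\{1,\ldots,d\}$ to each pair $(a,u)$ with $u<n_a$. Given that these indices are distinct, the corresponding $v_j$ are iid uniform. They are independent of the initial segment of arm $h$, whose law averaged over $\omega$ is the original one. Hence, for any event $B$ determined by the seed and by the states and colours at times $u<n_a$,
\begin{equation}
\big|\EE_\omega[\MM_\omega(B)]-\MM(B)\big|\leq|n|^2/d.\label{eq:birthday}
\end{equation}

For fixed $\omega$, the law $\hat B$ is Markov backwards, and therefore also forwards. Let $\hat P_0,\ldots,\hat P_{m-1}$ be its forward kernels. Its initial distribution need not be $\nu$, and we now compare the two.

Let $g(x,y)$ be the density of the absolutely continuous part of the law of $(X_0,X_m)$ with respect to $\nu\otimes\nu_m$, under the $P_1$-chain. For $\nu_m$-almost every $y$, the law of $X_0$ under $B_y$ is $g(x,y)\nu(dx)$ plus a part singular to $\nu$. By Step 1 and disintegration, for almost every $y$ the measure $B_y(\Gamma_1\cap\{X_0\in\cdot\})$ is absolutely continuous with respect to $\nu$. Put $\hat g=d^{-1}\sum_jg(\cdot,y_j)$. For almost every $\omega$, it follows that the initial distribution of $\hat B$ is $\hat g\,\nu$ plus a singular part that contributes nothing to $\Gamma_1$. Thus
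\begin{equation}
\hat B\big|_{\Gamma_1}\leq\hat g(x_0)\,\nu(dx_0)\,\hat P_0(x_0,dx_1)\cdots\hat P_{m-1}(x_{m-1},dx_m).\label{eq:entry}
\end{equation}
Since $X_0\sim\nu$, we have $\int g(x,y)\nu_m(dy)\leq1$ for $\nu$-almost every $x$. The law of large numbers in mean and dominated convergence now show that
\begin{equation}
e_d(\omega)\coloneqq\int(\hat g-1)^+d\nu\quad\text{satisfies}\quad\lim_{d\to\infty}\EE_\omega[e_d(\omega)]=0.\label{eq:ed}
\end{equation}

\emph{Step 4: reading the colour from the state.} Fix $\omega$ for which \eqref{eq:entry} holds. Take the smallest set that contains $\cO\cup\{y_1,\ldots,y_d\}$ and is closed under the maps $\Phi(\cdot,v_j)$, and remove from it all atoms of $\mu_2$. Call the result $R$. It is countable, disjoint from $\cO$, and $\mu_2$-null. Extend $p$ from $\cO$ to $\cS$ by setting $p=1$ on $R$ and $p=0$ outside $\cO\cup R$. Define the kernel
\[
P^\circ(x,\cdot)=p(x)\hat P(x,\cdot)+(1-p(x))P_2(x,\cdot).
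\]
Let $\PP^\circ$ be the following law of the seed and independent arms, all started from $\nu$. Arm $b$ uses $P_2$ throughout. The first $m$ steps use $\hat P_0,\ldots,\hat P_{m-1}$ on arm $h$, and $P_2$ on the remaining arms. All later steps on the arms $a\neq b$ use $P^\circ$.

Under $\MM_\omega$, call a step from $x\notin\cO$ \emph{misread} if it has colour $1$ and $x\notin R$, or has colour $2$ and $x\in R$. A step of colour $1$ starts in the closed set used to define $R$. So it can be misread before time $n_a$ only on $\Delta$. Observation \eqref{eq:null} for $i=2$ remains true under $\MM_\omega$, so on $\Gamma$ a.s.\ no step of colour $2$ is misread.

Given the states up to time $m$, the laws $\MM_\omega$ and $\PP^\circ$ can be coupled so that each arm agrees until its first misread step. Integrate over those states using \eqref{eq:entry} and $\hat g\leq1+(\hat g-1)^+$. This gives
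\begin{equation}
\MM_\omega\big((E\cap\Gamma)\setminus\Delta\big)\leq\PP^\circ(E)+e_d(\omega).\label{eq:read}
\end{equation}

For $\gamma\in(0,1)$ and $z\in\cS$, put
\[
P'=(1-\gamma)P^\circ+\frac{\gamma}{m+3}\Big(\sum_{u<m}\hat P_u+P_2+\psi+\delta_z\Big).
\]
This kernel belongs to $\cM$ because $\cM$ is full. Choose $z$ so that $P'\neq P_2$, and let $C'=(b,P_2,P')$. Comparing transitions one at a time and using \eqref{eq:hyp}, we get
\begin{equation}
\PP^\circ(E)\leq c_\gamma(1-\gamma)^{-|n|}\,\PP_{C'}(E)\leq c_\gamma(1-\gamma)^{-|n|}e^{-r(J+\eta)},\qquad c_\gamma=\Big(\frac{m+3}\gamma\Big)^{mK}.\label{eq:dom}
\end{equation}

\emph{Step 5: averaging.} The last bound does not depend on $\omega$ or $d$. Insert it in \eqref{eq:read}, average over $\omega$, and let $d\to\infty$. By \eqref{eq:birthday}, \eqref{eq:ed} and $\MM(\Gamma\cap\Delta)=0$, the right side of \eqref{eq:dom} is an upper bound on $\MM(E\cap\Gamma)$. Choose $\gamma$ with $(1-\gamma)^{-|w|}\leq e^{\eta/4}$. Then \eqref{eq:step2} becomes
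\[
\PP_C(E)\leq K\delta+c_\gamma e^{-r\eta/4}+o(1).
\]
Let $r\to\infty$, and then $\delta\downarrow0$.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Proposition \ref{prop:lower}]
Choose $\eta>0$ with $(1+\eta)D^*+\eta\leq1/T$, and put $r=TL$. There is a finite set $\mathcal{W}$ of vectors $w\in(0,\infty)^K$ with $|w|\leq1+\eta$ such that every probability vector is dominated coordinatewise by a member of $\mathcal{W}$.

For each $\epsilon$, take an arbitrary policy in $\Pi(\epsilon)$. Let $E^w\in\cF_{\lfloor rw\rfloor}$ be the event that it stops and declares $h$, having selected each arm $a$ at most $rw_a$ times. Then
\[
\PP_C(\tau\leq r)\leq\epsilon+\sum_{w\in\mathcal{W}}\PP_C(E^w).
\]
Given $w$, let $b$ attain the minimum in $G(w)$. By \eqref{eq:G}, every configuration $C'$ with odd arm $b$ satisfies
\[
\PP_{C'}(E^w)\leq\epsilon=e^{-r/T}\leq e^{-r(J(w_h,w_{-b})+\eta)}.
\]
Lemma \ref{lem:stein} gives $\PP_C(E^w)\to0$. Since the policies were arbitrary, the convergence is uniform over $\Pi(\epsilon)$. The second claim follows from $\EE_C[\tau]\geq r\,\PP_C(\tau>r)$.
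\end{IEEEproof}

\subsection{Proof of Proposition \ref{prop:error}}\label{sec:proof_error}
Under $C'$, the arms $a\neq b$ are independent chains with a common kernel $P'$.

Consider first \eqref{eq:Zfull}. Fix $\theta=(a_0,\cT,k)$ and $m$, and condition on the states of arm $a_0$ up to time $\max\cT$. This fixes $F$ and leaves the arms independent. Let $q(y|x)$ be the probability that the $P'$-chain started at $x\in F$ completes an $F$-excursion with $k$-mark $y$. On each arm, predict the mark of the next listed excursion from $x$ by
\[
\hat q(y|x)=\frac{1+\#\{\text{earlier listed excursions of this arm from $x$ with mark $y$}\}}{d_k+\#\{\text{earlier listed excursions of this arm from $x$}\}}.
\]
Let $Y_a$ be the product of the ratios $\hat q/q$ over the first $m_a$ listed excursions of arm $a$, with $Y_a=0$ if these are not all completed. By the strong Markov property, each $Y_a$ has conditional mean at most $1$. By independence, so does $\prod_{a\neq b}Y_a$.

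Suppose that an arm makes $j$ excursions from $x$, of which $j_y$ have mark $y$. The product of the corresponding predictions is
\[
\binom{j+d_k-1}{d_k-1}^{-1}\frac{\prod_yj_y!}{j!}\ \geq\ (j+1)^{-d_k}\prod_y\Big(\frac{j_y}{j}\Big)^{j_y}.
\]
The product of all the factors $q$, over all arms $a\neq b$, is at most the pooled maximum likelihood $\prod_{x,y}(N(x,y)/N(x))^{N(x,y)}$. Therefore, if $(\theta,m)$ ever becomes available,
\[
e^{S_b(\theta,m)-\mathrm{pen}(\theta,m)}\leq\frac{1}{K\,2^k\,4^{1+\max\cT}}\prod_{a\neq b}\frac{Y_a}{(m_a+2)^2}.
\]
There are $2^u$ sets $\cT$ with maximum $u$, and $\sum_{j\geq0}(j+2)^{-2}<1$. So the sum of the right side over all $(\theta,m)$ has mean at most $1$. Markov's inequality gives the stated tail bound.

Consider now \eqref{eq:Zcompact}. For each $j$ and $a\neq b$, the process $\exp\big(\sum_{u<m}\phi_{j,P'}(X_u^a,X_{u+1}^a)\big)$ is a martingale with mean $1$. Ville's maximal inequality and a union bound over $j$ give $\PP_{C'}(\sup_rR_a(r;P')\geq z)\leq e^{-z}$. These $K-1$ suprema are independent, so their sum is at least $z$ with probability at most $e^{-\Psi(z)}$. The tail bound follows because $P'\in\cM$.

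Finally, if the policy stops with counts $n$ and declares an arm other than $b$, then $Z_b(n)\geq W(n)\geq L$. This has probability at most $\epsilon$. \qed

\subsection{Proof of Proposition \ref{prop:drift}}\label{sec:proof_drift}
Fix $w$ and $b\neq h$, and put $s=w_h$, $t=w_{-b}$ and $n=\lfloor rw\rfloor$. We first prove that
\begin{equation}
\liminf_{r\to\infty}Z_b(n)/r\geq J(s,t)\quad\text{a.s.}\label{eq:liminf}
\end{equation}
We may assume that $J(s,t)>0$, so that $s,t>0$.

\emph{Full classes.} Fix a finite nonempty $F\subseteq\cO$ and $k\geq1$. Let $\cT$ be the set of times at which arm $h$ first visits the points of $F$. Use the template $\theta=(h,\cT,k)$ and all completed listed excursions. The penalty is a.s.\ $O(\log r)$. Let $q_i^x$ be the law of the $k$-mark of the $F$-excursion from $x$ under $P_i$. By (F2),
\[
N_a(x,y)/r\to w_a\,\mu_{i(a)}(x)\,q^x_{i(a)}(y)\quad\text{a.s.}
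\]
Since $S_b$ is a continuous and homogeneous function of the counts,
\[
\frac{S_b}{r}\to\sum_{x\in F}\Big\{s\mu_1(x)D(q_1^x\|\bar q^x)+t\mu_2(x)D(q_2^x\|\bar q^x)\Big\},\qquad\bar q^x=p(x)q_1^x+(1-p(x))q_2^x.
\]
The $k$-marks generate increasing finite $\sigma$-algebras, which together generate the $\sigma$-algebra of excursions. So as $k\to\infty$, these divergences increase to the divergences between the unquantised laws of $F$-excursions \cite{Gray}. The $\cO$-excursion is an initial piece of the $F$-excursion, and is a function of it. By the data processing inequality, the limit is at least the sum of the terms of \eqref{eq:Jfull} with $x\in F$. Letting $F$ increase to $\cO$ proves \eqref{eq:liminf}.

\emph{Compact classes.} We use a finite cover of $\cM$; see \cite{RRa,RRb} for the use of compactness with iid data. Write $\langle\phi\rangle_i=\iint\phi(x,y)\mu_i(dx)P_i(x,dy)$. By Jensen's inequality,
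\[
\langle\phi_{j,Q}\rangle_i\geq\langle f_j\rangle_i-\log\iint e^{f_j(x,y)}\mu_i(dx)Q(x,dy).
\]
By the Donsker--Varadhan formula and the chain rule \cite{DE}, the supremum of the right side over $j$ is $D(P_i\|Q|\mu_i)$. Fix $\eta>0$. For each $Q\in\cM$ there are thus $j_1,j_2$ with
\[
s\langle\phi_{j_1,Q}\rangle_1+t\langle\phi_{j_2,Q}\rangle_2>J(s,t)-\eta.
\]
For fixed $j$, the functions $\phi_{j,Q}$ are uniformly bounded and pointwise continuous in $Q$. Their infimum over an open ball around $Q$ is measurable, by separability, and increases to $\phi_{j,Q}$ as the ball shrinks. By dominated convergence, the last inequality holds for these infima when the ball is small. Finitely many such balls cover $\cM$.

We obtain finitely many pairs $(\varphi_{l,1},\varphi_{l,2})$ of bounded functions and a constant $c_0$ such that
\begin{equation}
s\langle\varphi_{l,1}\rangle_1+t\langle\varphi_{l,2}\rangle_2>J(s,t)-\eta\quad\text{for every }l,\label{eq:cover1}
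\end{equation}
and such that every $Q\in\cM$ has an index $l$ with
\begin{equation}
R_a(n_a;Q)\geq\max_{m<n_a}\sum_{u<m}\varphi_{l,i(a)}(X_u^a,X^a_{u+1})-c_0\quad\text{for all $a$ and all }n_a\geq c_0.\label{eq:cover2}
\end{equation}
Apply (F2) to these finitely many functions, and use $R_a\geq0$ for arms with $w_a=0$. Since $\Psi(z)/z\to1$ and $\eta$ is arbitrary, \eqref{eq:liminf} follows.

\emph{The upper estimate.} Suppose that all $w_a>0$. By Proposition \ref{prop:error}, the events $\{Z_b(n)\geq r(J(s,t)+\eta)\}$ satisfy \eqref{eq:hyp}. By Lemma \ref{lem:stein}, their probabilities under $\PP_C$ tend to zero. Monotonicity of $Z_b$ and continuity of $J$ extend this to all $w\in[0,\infty)^K$. Hence $Z_b(n)/r\to J(s,t)$ in probability.

By Proposition \ref{prop:error}, $\sup_nZ_h(n)$ is a.s.\ finite. Also
\[
\min_{b\neq h}Z_b(n)\leq W(n)\leq\max\Big\{Z_h(n),\ \min_{b\neq h}Z_b(n)\Big\}.
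\]
This proves the first claim, and shows that $W(\lfloor rw\rfloor)/r\to G(w)$ in probability for each $w$. The functions $w\mapsto W(\lfloor rw\rfloor)/r$ are nondecreasing and $G$ is continuous. Bounding each $w$ between neighbouring points of a fine finite grid gives uniform convergence on bounded sets. \qed

\subsection{Proof of Proposition \ref{prop:upper}}\label{sec:proof_upper}
We first control the time needed under equal sampling. We use Scheff\'e's lemma in the following form: if nonnegative random variables converge a.s.\ to a constant, and the upper limit of their means is at most that constant, then they converge in mean.

\begin{lemma}\label{lem:ui}
Suppose that $D^*>0$ and $\nu$ is regular. Then, possibly on an enlarged probability space, there are random variables $V(\ell)\geq U(\ell)$ such that $V(\ell)/\ell$ converges in mean as $\ell\to\infty$.
\end{lemma}
\begin{IEEEproof}
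\emph{Full classes.} Choose $o\in\cO$ with $Q_1^o\neq Q_2^o$. The $\{o\}$-excursions then have different laws under $P_1$ and $P_2$, and so do their $k$-marks for some $k$. Let $T_0^a$ be the time at which arm $a$ first visits $o$; it has finite mean by regularity. The later excursions of arm $a$ are iid and independent of $T_0^a$. Their lengths $T_1^a,T_2^a,\ldots$ have mean $1/\mu_{i(a)}(o)$ by Kac's formula.

Use the template $\theta=(1,\{T_0^1\},k)$ and the same number $j$ of excursions from each arm. Call $j$ \emph{typical} if, on every arm, the empirical law of the first $j$ marks is within a fixed small distance of its true law. For $b\neq h$, the arms $a\neq b$ include both arm $h$ and a non-odd arm. If the distance is small enough, there is therefore $c>0$ such that $S_b\geq2cj$ for all $b\neq h$ and all typical $j$. The penalty is at most $cj+c'(1+T_0^1)$ for some constant $c'$.

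Let $M$ be the first typical $j\geq j_0\coloneqq\lceil(\ell+c'(1+T_0^1))/c\rceil$. By monotonicity of the statistics,
\[
U(\ell)\leq V(\ell)\coloneqq\sum_{a\in\cA}\Big(1+\sum_{j=0}^{M}T_j^a\Big).
\]
The difference $M-j_0$ is at most the total number of atypical integers, which has finite mean by Hoeffding's inequality. Thus $M/\ell\to1/c$ a.s.\ and in mean. Moreover, $M$ is a stopping time for the filtration that starts with the $T_0^a$ and reveals one excursion of every arm at each step. The strong law and Wald's identity show that $V(\ell)/\ell$ and its mean both tend to $c^{-1}\sum_a1/\mu_{i(a)}(o)$. Scheff\'e's lemma applies.

\emph{Compact classes.} Use \eqref{eq:cover1} and \eqref{eq:cover2} with $(s,t)=(1,K-2)$ and $\eta<J(s,t)=G(\one)$. For each $l$, at least one of $\langle\varphi_{l,1}\rangle_1$ and $\langle\varphi_{l,2}\rangle_2$ is positive. For each pair $(l,a)$ with $\langle\varphi_{l,i(a)}\rangle_{i(a)}>0$, consider the first time at which the partial sums in \eqref{eq:cover2} reach $z=\Psi^{-1}(\ell)+c_0$. Since all $R_a\geq0$, $U(\ell)$ is at most a constant plus the sum of these finitely many passage times. As $z/\ell\to1$, it suffices to dominate one such passage time, for a bounded function $\varphi$ with positive stationary mean.

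We use the form of Wald's identity for dependent sequences found in \cite{Janson}, and include the argument. In (F3), let $T_0$ be the length of the initial segment and $T_j$ the length of cycle $j$. Let $Y_j$ be the sum of $\varphi$ over the steps that start in cycle $j$. It depends only on cycles $j$ and $j+1$, so the sequence $T_0,(T_1,Y_1),(T_2,Y_2),\ldots$ is $2$-dependent. By (F2) and the strong law, $\EE[Y_1]>0$. Choose $c>0$ such that $Y_j'=\min\{Y_j,c\}$ has mean $y>0$.

Let $M$ be the first $j\geq1$ with $Y_1'+\cdots+Y_j'\geq z+\|\varphi\|_\infty T_0$. The passage time is at most $V=\sum_{j=0}^{M+2}T_j$. The event $\{M+2\geq j\}$ is determined by terms of index at most $j-3$, and so is independent of $(T_j,Y_j)$. Hence, for every integer $N\geq1$,
\[
y\,\EE[\min\{M,N\}+2]=\EE\Bigg[\sum_{j=1}^{\min\{M,N\}+2}Y_j'\Bigg]\leq z+\|\varphi\|_\infty\EE[T_0]+3c.
\]
Let $N\to\infty$. The same independence gives
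\[
\EE[V]=\EE[T_0]+\EE[T_1]\,\EE[M+2]\leq z\,\EE[T_1]/y+O(1).
\]
By the strong law, $V/z\to\EE[T_1]/y$ a.s. Scheff\'e's lemma applies again.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Proposition \ref{prop:upper}]
By \eqref{eq:G}, $G(\one)>0$. So Proposition \ref{prop:drift} shows that $U(\ell)$ is a.s.\ finite for every $\ell$. After $KU(L)$ selections in stage 3, every arm has been selected at least $U(L)$ times. Therefore
\begin{equation}
\tau\leq K\sigma+\lceil2K\sigma\sqrt L\rceil+KU(L)<\infty\quad\text{a.s.}\label{eq:pathwise}
\end{equation}

Proposition \ref{prop:drift} with $r=\sqrt L$ gives, in probability,
\[
\frac{\sigma}{\sqrt L}\to\frac1{G(\one)},\qquad\max_{|n|=\sigma}\frac{|W(n)-G(n)|}{\sigma}\to0.
\]
By the choice of $\hat n$, the continuity of $G$ and \eqref{eq:G}, it follows that $G(\hat w)\to D^*$ in probability.

Fix $\eta\in(0,1)$, and put $j=\lceil(1+\eta)L/D^*\rceil$. Since $2K\sigma/\sqrt L\to2K/G(\one)\geq2/D^*$, the index $j$ lies within stage 2 with probability tending to one. The uniform convergence in Proposition \ref{prop:drift} gives $W(\lfloor j\hat w\rfloor)/L\to1+\eta$ in probability. As $W$ is nondecreasing, $\PP_C(\tau\leq K\sigma+j)\to1$. Together with Propositions \ref{prop:lower} and \ref{prop:error}, this proves that $\tau/L\to1/D^*$ in probability.

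If $\nu$ is regular and $L\geq1$, then \eqref{eq:pathwise} and Lemma \ref{lem:ui} give
\[
\frac\tau L\leq3K\,\frac{V(\sqrt L)}{\sqrt L}+K\,\frac{V(L)}{L}+1.
\]
The right side converges in mean. Hence $\tau/L$ is uniformly integrable along every sequence $L\to\infty$, and it converges in mean.
\end{IEEEproof}

\subsection{Proofs of Propositions \ref{prop:smooth}--\ref{prop:nu}}\label{sec:proof_examples}
\begin{IEEEproof}[Proof of Proposition \ref{prop:smooth}]
Let $p_i$ be the density of $P_i$ with respect to $\nu$. Fix $b\neq h$ and an integer $r\geq1$, and let $E=\{\tau\leq r,\ I=h\}$. Cut the circle into $d$ equal arcs. Colour them independently, giving colour $1$ probability $q_1=1/(K-1)$ and colour $2$ probability $q_2=1-q_1$. For $x$ of colour $i$, put
\[
p'(x,y)=p_i(x,y)\,1_{\{y\text{ has colour }i\}}\big/z_i(x),
\]
where $z_i(x)$ is the normalising constant. Let $P'$ be the resulting kernel.

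Suppose that both colours occur. Convolving $p'$ in both variables with a narrow heat kernel gives uniformly bounded densities in $\cM$. They converge to $p'$ in mean, and eventually differ from $p_2$. The laws of finite paths then converge in total variation, so $\PP_{(b,P_2,P')}(E)\leq\epsilon$.

Fix distinct points $x^a_u$, for $a\neq b$ and $u<r$. For large $d$ they lie in distinct arcs. The probability that each $x_u^a$ has colour $i(a)$ is then $\prod_{a\neq b}q_{i(a)}^{\,r}$. Given this event, both colours occur, and each $z_{i(a)}(x_u^a)$ tends to $q_{i(a)}$ in probability, since its variance is $O(1/d)$. Each arm makes $r-1$ transitions. So the joint density at these points, averaged over the colourings that use both colours, has lower limit at least $q_1q_2^{K-2}$ times the density under $C$. By Fatou's lemma,
\[
\epsilon\geq q_1q_2^{K-2}\,\PP_C(E)\geq\frac{\PP_C(E)}{e(K-1)}.
\]
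Let $r\to\infty$, and add $\PP_C(\tau<\infty,I\neq h)\leq\epsilon$.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Proposition \ref{prop:norate}]
Let $\cG$ be the disjoint union of blocks $\cG_k$ of size $2M_k$, $k\geq1$, and let $\zeta$ spread mass $2^{-k}$ uniformly on $\cG_k$. By Section \ref{sec:alternating}, $D^*$ does not depend on the $M_k$. Choose $k=k(L)\to\infty$ so slowly that $\beta=2^{-k}$ satisfies $\beta L\geq4D^*\rho(L)+L^{3/4}$ for large $L$. Put $r=\lfloor(1+\beta/4)L/D^*\rfloor$. Each value of $k$ is used on a bounded set of $L$, so we can choose the block sizes to satisfy $M_{k(L)}\geq r^4$ for all large $L$.

Take $\pi\in\Pi(\epsilon)$, and let $V$ be the number of its observations in $\cG\setminus\cG_k$. Let $E$ be the event that $\tau\leq r$, $I=h$, $V\leq(1-\beta/2)r/2$, and no point of $\cG_k$ is seen twice. At most $(r+K)/2$ of the first $r$ observations lie in $\cG$, and the successive observations in $\cG$ are iid with law $\zeta$. Hoeffding's inequality and a union bound over pairs give
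\[
\PP_C(\tau\leq r)\leq\PP_C(E)+O(r^{-2}).
\]

Choose an alternative $(b,P_2,P')$ at random, as follows. Take $b$ uniform on $\cA\setminus\{h\}$, take $q$ uniform on $[0,1]$, and split $\cG_k$ uniformly into equal halves $\cG^1$ and $\cG^2$. From state $i\in\{1,2\}$, the kernel $P'$ agrees with $\zeta$ outside $\cG_k$ and puts mass $\beta$ uniformly on $\cG^i$. From $g\in\cG^i$ it moves to $i$. From $g\in\cG\setminus\cG_k$ it has the law $q\delta_1+(1-q)\delta_2$.

Fix a history in $E$. Let $V_1$ and $V_2$ count its observations in $\cG\setminus\cG_k$ on arm $h$ and on the arms $a\neq h,b$, respectively. With probability at least $1/K$, the arm $b$ has the most such observations among the non-odd arms. In that case $V_2\leq\kappa(V-V_1)$, and so
\[
H(V_1,V_2)\leq2D^*V\leq(1-\beta/4)L.
\]
Suppose that the arms $a\neq b$ show $j$ points of $\cG_k$. With probability at least $((M_k-j)/(2M_k))^j\geq2^{-j-1}$, each of them lies in the half $\cG^{i(a)}$ that matches its arm. The ratio of the probabilities of the history under the alternative and under $C$ is then at least $2^{j-K}q^{V_1}(1-q)^{V_2}$. Finally,
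\[
\int_0^1q^{V_1}(1-q)^{V_2}dq\geq\frac{e^{-H(V_1,V_2)}}{r+1}.
\]
Every alternative gives $E$ probability at most $e^{-L}$. Averaging over alternatives and summing over histories gives
\[
\PP_C(E)\leq K2^{K+1}(r+1)e^{-\beta L/4}.
\]
Thus $\PP_C(\tau\leq r)=O(r^{-2})$ uniformly in $\pi$, and $\EE_C[\tau]\geq r-1\geq L/D^*+\rho(L)$ for large $L$.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Proposition \ref{prop:nu}]
Let $P_i(x,\cdot)=\delta_{x-1}$ for $x\geq1$, and let $P_1(0,\cdot)$ and $P_2(0,\cdot)$ be distinct geometric distributions on $\mathbb{Z}_+$. Both kernels are irreducible, aperiodic and positive recurrent. Let $\nu([r,\infty))=r^{-1/(2K)}$ for integers $r\geq1$.

The event $B$ that all arms start in $[r,\infty)$ has probability $r^{-1/2}$. On $B$, the first $r$ states of the arms have the same law under $(h,P_1,P_2)$ and $(b,P_1,P_2)$, for $b\neq h$. Any declaration is wrong under one of these two configurations, so $\PP_C(B\cap\{\tau\leq r\})\leq2\epsilon$. With $r=\lfloor(4\epsilon)^{-2}\rfloor$, we get $\EE_C[\tau]\geq r(r^{-1/2}-2\epsilon)\geq2\epsilon r\geq1/(9\epsilon)$ for small $\epsilon$.
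\end{IEEEproof}

\section{Summary}\label{sec:summary}
We found the first-order optimal time to identify an odd rested Markov arm, for all positive Harris recurrent kernels on a standard Borel space. Without prior knowledge of the kernels, the arms can be compared at a linear rate only through the states that both chains keep revisiting, and the optimal constant is determined by the excursions between those states. The formula of \cite{KS20} holds for irreducible chains on countable spaces, and in restricted form for compact convex classes, but not in general. One three-stage policy attains the bound in all these cases.

We have not treated classes of kernels that are neither full nor compact, apart from Proposition \ref{prop:smooth}, nor chains without a stationary distribution. We also make no claim that the statistics can be computed efficiently.

\end{document}
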